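\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\title[Folding binary complexes]{Folding binary complexes and the comparison of Nenashev's and Grayson's $K_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbK}{\mathbb{K}^{-\infty}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{ev}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
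\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kasprowski and Winges that Nenashev's and Grayson's presentations of $K_1$ of an exact category agree. It rests on one identity, obtained by comparing four differentials on one graded object, which writes any binary acyclic complex as the difference of two complexes of length two. We also recover the fact that the algebraic $K$-theory of exact categories preserves infinite products.
\end{abstract}
\maketitle

\section{Introduction}

The higher algebraic $K$-groups of an exact category $\cN$ are defined as homotopy groups, but they can also be described by generators and relations. The generators are binary acyclic complexes, that is, pairs $(X,Y)$ of bounded acyclic complexes with the same underlying graded object. Nenashev's presentation $K_1^N(\cN)$ of $K_1(\cN)$ uses complexes of length two and a relation for every $3\times3$ diagram \cite{Nen}. Grayson's presentation $K_0(\Omega\cN)$ uses complexes of any length and simpler relations, and it extends to all higher $K$-groups \cite{Gra}. The inclusion of generators induces a homomorphism
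\[ \Phi\colon K_1^N(\cN)\to K_0(\Omega\cN). \]
Grayson proved its surjectivity in unpublished notes. The purpose of this article is to give a simpler proof of the following result of Kasprowski and Winges.

\begin{theorem}[{\cite[Theorem~1.1]{KW}}]\label{thm:main}
For every exact category $\cN$, the homomorphism $\Phi$ is bijective.
\end{theorem}

We also derive their application to non-connective $K$-theory.

\begin{theorem}[{\cite[Theorem~1.2]{KW}}]\label{thm:products}
Let $\{\cN_i\}_{i\in I}$ be any family of exact categories. Then the projections induce a weak equivalence of spectra
\[ \bbK\Big(\prod_{i\in I}\cN_i\Big)\to\prod_{i\in I}\bbK(\cN_i). \]
\end{theorem}

The compatibility of $K$-theory with products goes back to Carlsson \cite{Car}. For stable and exact $\infty$-categories, see \cite{KW2} and \cite[Appendix~B]{Efi}.

The shortest earlier proof of Theorem~\ref{thm:main} that we know of is due to Kasprowski, K\"ock and Winges \cite{KKW}, and K\"ock has extended it to higher $K$-groups \cite{Koe}. Like the original proof, it applies a construction of Grayson which lowers the length of a complex by one. It computes this construction in terms of truncations, corrects it by the class of a flip automorphism, checks that the result respects a family of ladder relations, and passes to the colimit over all lengths.

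Our proof treats all lengths at once. It needs no truncation formula, evaluates no flip classes, and never checks that a construction respects ladder relations or $3\times3$ relations. Its tool is the \emph{cocycle relation}
\begin{equation}\label{eq:cocycle}
 [X,X']+[X',X'']=[X,X'']
\end{equation}
for three acyclic complexes with the same underlying graded object. For an interval $J\subseteq\bbZ$, let $G_J(\cN)$ be the Grothendieck group of binary acyclic complexes supported on $J$, divided by \eqref{eq:cocycle}. We will see in Section~\ref{sec:complexes} that $G_\bbZ(\cN)=K_0(\Omega\cN)$.

\begin{theorem}\label{thm:cocycle}
For every interval $J\supseteq[0,2]$, finite or not, the canonical map $G_{[0,2]}(\cN)\to G_J(\cN)$ is bijective.
\end{theorem}

The idea is to fold each of $X$ and $Y$ into an even and an odd short exact sequence. By the cocycle relation, the error made in doing so has the form $c(X)-c(Y)$, where $c$ is an additive invariant of ordinary acyclic complexes. Such an invariant does not see the differential, so the error vanishes and $c$ never has to be computed. The folded complex itself is essentially in \cite{KW}; what is new is this way of identifying its class. Remark~\ref{rem:credit} gives more detailed attributions.

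Theorem~\ref{thm:cocycle} is proved in Section~\ref{sec:folding}. We deduce Theorem~\ref{thm:products} in Section~\ref{sec:products} and, independently, Theorem~\ref{thm:main} in Section~\ref{sec:nenashev}. The proof of Theorem~\ref{thm:main} uses only basic homological algebra in exact categories. In particular, it does not use the identification of either group with Quillen's $K_1$.

\section{Binary complexes}\label{sec:complexes}

This section fixes notation and proves three elementary lemmas. Throughout, $\cN$ is a small exact category, and all graded objects are $\bbZ$-graded and bounded. We write $|X|$ for the graded object underlying a complex $X$, and $[n]$ for the shift which raises degrees by $n$. For $M\in\cN$, the graded object $M[n]$ is $M$ placed in degree $n$.

A complex $X$ is \emph{acyclic} if it is obtained by splicing short exact sequences
\begin{equation}\label{eq:cycles}
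 Z_nX\mono X_n\epi Z_{n-1}X .
\end{equation}

\begin{definition}
A \emph{binary acyclic complex} is a pair $\bP=(X,Y)$ of acyclic complexes with $|X|=|Y|$. We refer to the differentials of $X$ and $Y$ as the top and bottom differential. Morphisms are graded maps which commute with both. The binary complexes $\Delta X:=(X,X)$ are called \emph{diagonal}.
\end{definition}

The acyclic complexes and the binary acyclic complexes supported on an interval $J$ form exact categories $C^q_J\cN$ and $B^q_J\cN$, in which exactness is tested degreewise. We drop the index when $J=\bbZ$. The functors $Z_n\colon C^q\cN\to\cN$ are exact, as one sees by applying the $3\times3$ lemma \cite[Corollary~3.6]{Bue} to \eqref{eq:cycles} from the lowest degree upwards. Grayson's group is
\[ K_0(\Omega\cN):=\coker\big(\Delta\colon K_0(C^q\cN)\to K_0(B^q\cN)\big). \]
The class of $(X,Y)$ in $K_0(B^q_J\cN)$, or in a quotient of it, is written $[X,Y]$.

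\begin{lemma}\label{lem:blind}
If $X,Y\in C^q_J\cN$ satisfy $|X|=|Y|$, then $[X]=[Y]$ in $K_0(C^q_J\cN)$.
\end{lemma}
\begin{proof}
Filter $X$ by the acyclic subcomplexes $\cdots\to X_{n+2}\to X_{n+1}\to Z_nX$. The subquotients are the complexes $\id\colon Z_nX\to Z_nX$ in degrees $n+1$ and $n$. Hence $[X]$ is determined by the classes $[Z_nX]\in K_0(\cN)$. By \eqref{eq:cycles}, these are equal to $\sum_{k\le n}(-1)^{n-k}[X_k]$, so they depend only on $|X|$.
\end{proof}

\begin{definition}
A \emph{binary acyclic double complex} is a bounded bigraded object with two structures of a double complex with commuting squares, called top and bottom, both of which have acyclic rows and columns. Its rows $\bP_{*,l}$ and columns $\bP_{k,*}$ are binary acyclic complexes, and \emph{Nenashev's relation} for it is
\begin{equation}\label{eq:nenashev}
 \sum_l(-1)^l[\bP_{*,l}]=\sum_k(-1)^k[\bP_{k,*}].
\end{equation}
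\end{definition}

The next lemma is the reason why $\Phi$ is defined.

\begin{lemma}[{cf.~\cite[Remark~8.1]{Gra}}]\label{lem:nenashev}
Nenashev's relation holds in $K_0(\Omega\cN)$.
\end{lemma}
\begin{proof}
Filter the total binary complex $\bT$ once by rows and once by columns. All filtration steps are acyclic, because the cone of a map of acyclic complexes is acyclic \cite[Lemma~10.3]{Bue}. Negating both differentials does not change the isomorphism class of a binary complex, so
\[ \sum_l\big[\bP_{*,l}[l]\big]=[\bT]=\sum_k\big[\bP_{k,*}[k]\big]. \]
If the double complex consists of two copies of some $\bP$ joined by identity maps, its columns are diagonal and we get $[\bP[1]]=-[\bP]$. Substituting this into the general formula gives \eqref{eq:nenashev}.
\end{proof}

\begin{lemma}\label{lem:cocycle}
Let $J\supseteq[0,1]$. Let $G$ be a quotient of $K_0(B^q_J\cN)$ in which diagonal complexes vanish and Nenashev's relation holds for double complexes supported on $J\times[0,1]$. Then the cocycle relation \eqref{eq:cocycle} holds in $G$.
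\end{lemma}
\begin{proof}
Let $P=|X|=|X'|=|X''|$. Consider the double complex with the two rows
\[ \bP_{*,1}=(X\oplus X',\,X'\oplus X'')\quad\text{and}\quad\bP_{*,0}=(X\oplus X',\,X''\oplus X'), \]
whose top vertical differential is the identity of $P\oplus P$ and whose bottom vertical differential is the flip of the two summands. Its columns depend only on $P$. By \eqref{eq:nenashev}, so does the element $[X,X'']-[X,X']-[X',X'']$. Replacing $X'$ and $X''$ by $X$ shows that this element is zero.
\end{proof}

Conversely, the cocycle relation implies $[X,X]=0$. Thus diagonal complexes vanish in every $G_J(\cN)$, and the last two lemmas give
\begin{equation}\label{eq:GZ}
 G_\bbZ(\cN)=K_0(\Omega\cN).
\end{equation}

\section{Folding binary complexes}\label{sec:folding}

In this section we prove Theorem~\ref{thm:cocycle}. Fix an interval $J\supseteq[0,2]$. For a graded object $P$, let $P_\even\in\cN$ and $P_\odd\in\cN$ be the sums of its terms of even and of odd degree. The letter $\epsilon$ stands for either parity.

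Let $X$ be an acyclic complex. Put $P=|X|$, $Z_n=Z_nX$ and $Z=Z_\even\oplus Z_\odd$. We sum the sequences \eqref{eq:cycles} over all $n$ of one parity and add a split sequence:
\begin{align*}
 S_\odd X&:=(Z_\odd\mono P_\odd\epi Z_\even)\oplus(Z_\even\mono Z\epi Z_\odd),\\
 S_\even X&:=(Z_\even\mono P_\even\epi Z_\odd)\oplus(Z_\odd\mono Z\epi Z_\even).
\end{align*}
Both sequences have the form $Z\mono P_\epsilon\oplus Z\epi Z$. So we have two exact functors $S_\epsilon\colon C^q\cN\to C^q_{[0,2]}\cN$ with
\[ |S_\epsilon X|=P_\epsilon[1]\oplus WX, \]
where $WX:=Z[0]\oplus Z[1]\oplus Z[2]$ does not depend on $\epsilon$.

\begin{definition}\label{def:fold}
Let $(X,Y)$ be a binary acyclic complex with underlying graded object $P$. Its \emph{folds} are the two binary acyclic complexes
\[ \bF_\epsilon(X,Y):=(S_\epsilon X\oplus S_\even Y,\ S_\epsilon Y\oplus S_\even X) \]
with underlying graded object $P_\epsilon[1]\oplus P_\even[1]\oplus WX\oplus WY$. For the top differential, $S_\epsilon X$ occupies the first and third summand. For the bottom differential, $S_\epsilon Y$ occupies the first and fourth. In each case the other complex occupies the remaining two summands.
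\end{definition}

The folds are exact functors $B^q\cN\to B^q_{[0,2]}\cN$. To compare a complex with its folds, we first make the underlying graded objects match.

\begin{lemma}\label{lem:padding}
There are exact functors $U$ and $V$ from graded objects supported on $J$ to $C^q_J\cN$ and a natural isomorphism
\[ P\oplus|UP|\oplus P_\even[1]\cong|VP|\oplus P_\odd[1]. \]
\end{lemma}
\begin{proof}
We treat $P=M[n]$ and then take the direct sum over $n\in J$. For a possibly empty interval $T$ of even cardinality, let $D(T)$ be the acyclic complex with one copy of $M$ in each degree in $T$ and with differentials $\id,0,\id,\dots,0,\id$. Now let $T\subseteq J$ be the interval with endpoints $1$ and $n$, and set
\begin{align*}
 UP&=D(T\setminus\{n\}), & VP&=D(T\setminus\{1\}) &&\text{if $n$ is odd},\\
 UP&=D(T\setminus\{1,n\}), & VP&=D(T) &&\text{if $n$ is even}.
\end{align*}
In both cases, each side of the required isomorphism consists of one copy of $M$ in each degree in $T$.
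\end{proof}

\begin{prop}\label{prop:fold}
For every $(X,Y)\in B^q_J\cN$ we have
\[ [X,Y]=[\bF_\odd(X,Y)]-[\bF_\even(X,Y)]\in G_J(\cN). \]
\end{prop}
\begin{proof}
Let $X\in C^q_J\cN$ and $P=|X|$. Identify the two sides of the isomorphism in Lemma~\ref{lem:padding} and call the resulting graded object $Q$. Then
\[ LX:=X\oplus UP\oplus S_\even X\quad\text{and}\quad RX:=VP\oplus S_\odd X \]
both have underlying graded object $Q\oplus WX$, and $X\mapsto(LX,RX)$ is an exact functor $C^q_J\cN\to B^q_J\cN$. Since $|X|=|Y|$, Lemma~\ref{lem:blind} yields
\begin{equation}\label{eq:error}
 [LX,RX]=[LY,RY].
\end{equation}
The graded object $Q\oplus P_\even[1]\oplus WX\oplus WY$ underlies the four acyclic complexes
\begin{align*}
 A&:=LX\oplus S_\even Y, & B&:=RX\oplus S_\even Y,\\
 A'&:=LY\oplus S_\even X, & B'&:=RY\oplus S_\even X,
\end{align*}
with the summands allotted as in Definition~\ref{def:fold}. By construction,
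\begin{align*}
 (A,B)&\cong(LX,RX)\oplus\Delta S_\even Y, & (A,A')&\cong(X,Y)\oplus\Delta UP\oplus\bF_\even(X,Y),\\
 (A',B')&\cong(LY,RY)\oplus\Delta S_\even X, & (B,B')&\cong\Delta VP\oplus\bF_\odd(X,Y).
\end{align*}
The left column and \eqref{eq:error} show that $[A,B]=[A',B']$. The cocycle relation gives
\[ [A,A']+[A',B']=[A,B']=[A,B]+[B,B'], \]
and hence $[A,A']=[B,B']$. By the right column, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cocycle}]
Surjectivity is immediate from Proposition~\ref{prop:fold}. For injectivity it suffices to treat $J=\bbZ$, since $G_{[0,2]}(\cN)\to G_\bbZ(\cN)$ factors through $G_J(\cN)$. As the folds are exact functors, there is a homomorphism
\[ f\colon K_0(B^q\cN)\to G_{[0,2]}(\cN),\qquad f[X,Y]=[\bF_\odd(X,Y)]-[\bF_\even(X,Y)]. \]
The functor $(X,Y)\mapsto(X,X)$ is exact as well, so
\[ \Psi[X,Y]:=f[X,Y]-f[X,X] \]
is a homomorphism. It vanishes on diagonal complexes by its very definition, and therefore descends to $K_0(\Omega\cN)$, which is $G_\bbZ(\cN)$ by \eqref{eq:GZ}. If $(X,Y)$ is supported on $[0,2]$, then Proposition~\ref{prop:fold} for the interval $[0,2]$ gives
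\[ \Psi[X,Y]=[X,Y]-[X,X]=[X,Y]. \]
So $\Psi$ is a left inverse of $G_{[0,2]}(\cN)\to G_\bbZ(\cN)$.
\end{proof}

\begin{remark}\label{rem:credit}
Apart from the treatment of degree $0$, the fold $\bF_\odd$ is the complex which Kasprowski and Winges reach by iterating Grayson's shortening \cite[Section~5]{KW}. In particular, the device of using both differentials on each side, so that the cycles of $X$ and of $Y$ occur symmetrically, is Grayson's. Separating even from odd degrees is familiar from Reidemeister and Whitehead torsion. The cocycle relation has the form of the composition relation in Bass' relative $K_0$ \cite[Chapter~VII]{Bas}. The proof of Lemma~\ref{lem:cocycle} adapts that of \cite[Lemma~3.2]{KKW}, which is the case $X''=X$; see also \cite[Section~8]{GraRel}. The filtration in Lemma~\ref{lem:blind} is the one from the proof of the Gillet--Waldhausen theorem \cite[1.11.7]{TT}.
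\end{remark}

\section{\texorpdfstring{$K$}{K}-theory of infinite products}\label{sec:products}

We now deduce Theorem~\ref{thm:products}. As in \cite[Section~4]{KW}, the point is that complexes of a fixed length are compatible with products. Put $K_0(\Omega^0\cN):=K_0(\cN)$ and
\[ K_0(\Omega^{n+1}\cN):=\coker\big(\Delta\colon K_0(\Omega^nC^q\cN)\to K_0(\Omega^nB^q\cN)\big). \]
Thus $K_0(\Omega^n\cN)$ is the Grothendieck group of $n$-fold binary acyclic complexes modulo those which are diagonal in some direction.

\begin{theorem}[{Grayson, \cite[Corollaries~7.2 and~7.4]{Gra}}]\label{thm:grayson}
For all $n\ge0$ there is a natural isomorphism $K_n(\cN)\cong K_0(\Omega^n\cN)$.
\end{theorem}

Let $\cE_r\cN$ be the exact category of graded objects supported on $[0,2]$ and equipped with $r$ acyclic differentials, so that $\cE_2\cN=B^q_{[0,2]}\cN$. Let $p_{jk}\colon\cE_3\cN\to\cE_2\cN$ be the functor which keeps the $j$-th and the $k$-th differential.

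\begin{prop}\label{prop:higher}
For all $n\ge0$ there is a natural exact sequence
\[ K_n(\cE_3\cN)\xrightarrow{\ p_{12}+p_{23}-p_{13}\ }K_n(\cE_2\cN)\to K_{n+1}(\cN)\to0. \]
\end{prop}
\begin{proof}
We identify $K_n$ with $K_0\Omega^n$. The case $n=0$ is Theorem~\ref{thm:cocycle} together with \eqref{eq:GZ}. Since the functors $Z_m$ are exact, a short exact sequence of acyclic complexes is the same as an acyclic complex of short exact sequences. Interchanging the two directions therefore gives isomorphisms $\cE_rC^q\cN\cong C^q\cE_r\cN$ and $\cE_rB^q\cN\cong B^q\cE_r\cN$, compatible with $\Delta$ and the $p_{jk}$. Now apply the sequence for $n$ to $\Delta\colon C^q\cN\to B^q\cN$ and take cokernels. The result is the sequence for $n+1$.
\end{proof}

Up to a permutation of the directions, the surjection in this sequence is induced by the inclusion $\cE_2\cN\subseteq B^q\cN$. Iterating it, we recover the result of \cite{KW} that complexes supported on $[0,2]^n$ generate $K_0(\Omega^n\cN)$.

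\begin{theorem}\label{thm:connective}
The map $K_n(\prod_i\cN_i)\to\prod_iK_n(\cN_i)$ is bijective for all $n\ge0$ and all families of exact categories.
\end{theorem}
\begin{proof}
Let $n=0$. Surjectivity holds because every class is a difference of two objects. For injectivity we use a variant of Heller's criterion \cite[Lemma~2.1]{Hel}: we have $[M]=[N]$ in $K_0(\cN)$ if and only if there are exact sequences $A\mono E\epi B$ and $A'\mono E'\epi B'$ with
\[ M\oplus A\oplus B\oplus E'\cong N\oplus A'\oplus B'\oplus E. \]
This condition is clearly sufficient. Conversely, $K_0(\cN)$ is the quotient of the direct sum Grothendieck group by the elements $[E]-[A]-[B]$, and these elements are closed under addition. If $[M]=[N]$, then $[M]-[N]$ is a difference of two of them. This gives the isomorphism after adding one object to both sides, and that object can be absorbed into $A$ and $E$. A family of such data in the $\cN_i$ is one such datum in $\prod_i\cN_i$, so injectivity follows.

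The functors $\cE_r$ preserve products, and products of abelian groups are exact. Hence Proposition~\ref{prop:higher} carries the statement from $n$ to $n+1$.
\end{proof}

For negative degrees we follow \cite[Section~4]{KW} and use Schlichting's spectrum $\bbK$ \cite{Sch04,Sch06}. It is invariant under idempotent completion, and $\pi_n\bbK(\cN)=K_n(\cN)$ if $n\ge0$ and $\cN$ is idempotent complete. By the Eilenberg swindle, it is contractible if $\cN$ has exact countable coproducts.

An extension closed full subcategory $\cA$ of an exact category $\cU$ is \emph{left $s$-filtering} \cite[Definitions~1.3 and~1.5]{Sch04} if it is closed under admissible subobjects and quotients, and the following hold for all $A\in\cA$ and $N\in\cU$.
\begin{enumerate}
 \item[(a)] Every map $A\to N$ factors through some $B\mono N$ with $B\in\cA$.
 \item[(b)] For every $N\epi A$ there is some $B\mono N$ with $B\in\cA$ such that the composite $B\to A$ is an admissible epimorphism.
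\end{enumerate}
Call an admissible epimorphism with kernel in $\cA$ an \emph{$\cA$-epimorphism}, and define \emph{$\cA$-monomorphisms} dually. Finite composites of maps of these two kinds are called \emph{weak isomorphisms}.

\begin{theorem}[{Schlichting, \cite[1.13, 1.16, 2.10 and Section~3]{Sch04}}]\label{thm:schlichting}
Let $\cA$ be an idempotent complete exact category.
\begin{enumerate}
 \item If $\cA\subseteq\cU$ is left $s$-filtering, the weak isomorphisms admit a calculus of left fractions. The localization $\cU/\cA$ is an exact category, whose exact sequences are those isomorphic to images of exact sequences in $\cU$. The sequence $\bbK(\cA)\to\bbK(\cU)\to\bbK(\cU/\cA)$ is a homotopy fiber sequence.
 \item There is a left $s$-filtering embedding $\cA\subseteq\cF\cA$ into an exact category with exact countable coproducts.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:quotients}
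Let $\cA_i\subseteq\cU_i$ be idempotent complete, left $s$-filtering subcategories. Then so is $\prod_i\cA_i\subseteq\prod_i\cU_i$, and $\prod_i\cU_i/\prod_i\cA_i\to\prod_i(\cU_i/\cA_i)$ is an isomorphism of exact categories.
\end{lemma}
\begin{proof}
The first assertion is checked factorwise. For the second we have to bound the length of weak isomorphisms. Consider a single pair $\cA\subseteq\cU$. We claim that for every weak isomorphism $s$ there is a map $t$ such that $ts$ is an $\cA$-epimorphism; compare \cite[Lemma~1.17]{Sch04}.

Write $s=s's_1$, where $s_1\colon M\to N$ is a single factor. By induction, there is $t'$ such that $t's'$ is an $\cA$-epimorphism $N\epi N/A$. If $s_1$ is an $\cA$-epimorphism, take $t=t'$. Otherwise $s_1$ is an admissible monomorphism with cokernel $C\in\cA$. Choose $B_0\mono N$ for $N\epi C$ as in (b), and factor $A\oplus B_0\to N$ through $B\mono N$ as in (a). Since $\cA$ is idempotent complete and $B_0\to B\to C$ is an admissible epimorphism in $\cA$, so is $B\to C$ \cite[Proposition~7.6]{Bue}. Its kernel $M\times_NB\in\cA$ is also the kernel of $M\to N/B$. The map $M\oplus B\to N$ is a pullback of $B\epi C$, so the composite $M\oplus B\to N\to N/B$ is an admissible epimorphism. As this composite factors through $M$, the map $M\to N/B$ is an $\cA$-epimorphism by the dual of \cite[Proposition~2.16]{Bue}. So we may take for $t$ the composite of $t'$ with $N/A\to N/B$.

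By the claim and the calculus of fractions, every map in $\cU/\cA$ has the form $q^{-1}g$ with $q$ an $\cA$-epimorphism, and it is zero if and only if $q'g=0$ for some $\cA$-epimorphism $q'$. A family of $\cA_i$-epimorphisms is a $\prod_i\cA_i$-epimorphism. Hence the functor in the statement is fully faithful. It is bijective on objects, and it identifies the exact sequences by their description in Theorem~\ref{thm:schlichting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Idempotent completion preserves products, so any given family may be assumed to consist of idempotent complete categories. Theorem~\ref{thm:connective} then covers $\pi_n$ for $n\ge0$. Suppose that the comparison map is bijective on $\pi_n$ for all families. The categories $\cF\cN_i$ and $\prod_i\cF\cN_i$ have exact countable coproducts, so their $K$-theory vanishes. By Theorem~\ref{thm:schlichting} and Lemma~\ref{lem:quotients}, the boundary maps identify the comparison map on $\pi_n$ for the family $\{\cF\cN_i/\cN_i\}$ with the comparison map on $\pi_{n-1}$ for $\{\cN_i\}$. Descending induction on $n$ completes the proof.
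\end{proof}

\section{The comparison with Nenashev's \texorpdfstring{$K_1$}{K1}}\label{sec:nenashev}

It remains to place Nenashev's group between $G_{[0,2]}(\cN)$ and $K_0(\Omega\cN)$.

\begin{definition}[\cite{Nen}]
The abelian group $K_1^N(\cN)$ has one generator for each object of $B^q_{[0,2]}\cN$. The relations say that diagonal complexes vanish and that \eqref{eq:nenashev} holds for all binary acyclic double complexes supported on $[0,2]\times[0,2]$.
\end{definition}

By Lemma~\ref{lem:nenashev}, the rule $[\bP]\mapsto[\bP]$ defines the homomorphism $\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A short exact sequence in $B^q_{[0,2]}\cN$ is a binary acyclic double complex with diagonal columns. Hence $K_1^N(\cN)$ is a quotient of $K_0(B^q_{[0,2]}\cN)$, and by Lemma~\ref{lem:cocycle} it is a quotient of $G_{[0,2]}(\cN)$. The composite
\[ G_{[0,2]}(\cN)\epi K_1^N(\cN)\xrightarrow{\ \Phi\ }K_0(\Omega\cN)=G_\bbZ(\cN) \]
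is bijective by Theorem~\ref{thm:cocycle}. Since the first map is surjective, both maps are bijective.
\end{proof}

\begin{remark}
Grayson's group is often defined with complexes supported on $[0,\infty)$. For first quadrant double complexes, the proof of Lemma~\ref{lem:nenashev} stays in non-negative degrees. So this variant of the group is $G_{[0,\infty)}(\cN)$, and the proof above applies to it unchanged.
\end{remark}

\begin{thebibliography}{KKW20}

\bibitem[Bas68]{Bas}
H.~Bass, \emph{Algebraic $K$-theory}, W.~A.~Benjamin, New York, 1968.

\bibitem[B\"uh10]{Bue}
T.~B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem[Car95]{Car}
G.~Carlsson, \emph{On the algebraic $K$-theory of infinite product categories}, $K$-Theory \textbf{9} (1995), 305--322.

\bibitem[Efi24]{Efi}
A.~I.~Efimov, \emph{$K$-theory and localizing invariants of large categories}, arXiv:2405.12169.

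\bibitem[Gra12]{Gra}
D.~R.~Grayson, \emph{Algebraic $K$-theory via binary complexes}, J. Amer. Math. Soc. \textbf{25} (2012), 1149--1167.

\bibitem[Gra13]{GraRel}
D.~R.~Grayson, \emph{Relative algebraic $K$-theory by elementary means}, arXiv:1310.8644.

\bibitem[Hel65]{Hel}
A.~Heller, \emph{Some exact sequences in algebraic $K$-theory}, Topology \textbf{3} (1965), 389--408.

\bibitem[KKW20]{KKW}
D.~Kasprowski, B.~K\"ock and C.~Winges, \emph{$K_1$-groups via binary complexes of fixed length}, Homology Homotopy Appl. \textbf{22} (2020), 203--213; arXiv:1811.10954.

\bibitem[KW19]{KW2}
D.~Kasprowski and C.~Winges, \emph{Algebraic $K$-theory of stable $\infty$-categories via binary complexes}, J. Topol. \textbf{12} (2019), 442--462.

\bibitem[KW20]{KW}
D.~Kasprowski and C.~Winges, \emph{Shortening binary complexes and commutativity of $K$-theory with infinite products}, Trans. Amer. Math. Soc. Ser. B \textbf{7} (2020), 1--23. Numbering follows arXiv:1705.09116.

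\bibitem[K\"oc26]{Koe}
B.~K\"ock, \emph{On presentations of $K$-groups by generators and relations}, arXiv:2605.28461.

\bibitem[Nen98]{Nen}
A.~Nenashev, \emph{$K_1$ by generators and relations}, J. Pure Appl. Algebra \textbf{131} (1998), 195--212.

\bibitem[Sch04]{Sch04}
M.~Schlichting, \emph{Delooping the $K$-theory of exact categories}, Topology \textbf{43} (2004), 1089--1103.

\bibitem[Sch06]{Sch06}
M.~Schlichting, \emph{Negative $K$-theory of derived categories}, Math. Z. \textbf{253} (2006), 97--134.

\bibitem[TT90]{TT}
R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol.~III, Progr. Math. \textbf{88}, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
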